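\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Polynomial-cost dimensional reduction for symmetry-preserving variational quantum algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetry sector of dimension $D$ fits into $N_*=\lceil\log_2D\rceil$ qubits. The charge-preserving Variational Quantum Deflation (CPVQD) algorithm reaches this size by writing out the projected Hamiltonian, which takes exponential time. We show that the reduction can be carried out at polynomial cost, and that it can use charge, total spin, translations and non-abelian point groups simultaneously. Energy measurement, time evolution and the preparation of projected reference states all run on at most $N_*+1$ qubits, with no ancillas. Exactly $N_*$ qubits suffice whenever the sector leaves an inverse-polynomial fraction of that register unused. For spin-$\frac12$ and electronic models on periodic cubic lattices, the result covers every filling, every total spin and every irreducible representation of the space group. We also treat molecules and the Schwinger model. The construction embeds the sector through a random sum of Pauli operators and never builds a symmetry-adapted basis.
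\end{abstract}
\maketitle

\section{Introduction}

Quantum computers can represent many-body states that are too large for classical memory, but the number of available qubits limits the systems they can reach. Symmetry helps, since a calculation with fixed quantum numbers explores only part of the Hilbert space.

This is especially useful for excited states. Variational Quantum Deflation (VQD)~\cite{higgott} extends the Variational Quantum Eigensolver~\cite{peruzzo} by finding the levels one after another, so each level with unwanted quantum numbers wastes an optimization. Chandani et al.~\cite{cpvqd} introduced charge-preserving VQD (CPVQD), which keeps only a sector of fixed charge, and possibly fixed parity. A sector of dimension $D$ is then stored in $N_*=\lceil\log_2D\rceil$ qubits. Their reduced Hamiltonian is obtained as an explicit $D\times D$ matrix and can have up to $4^{N_*}$ Pauli terms. The same exponential cost appears in other minimal encodings of the particle number~\cite{shee,harrison} and in a recent reduction by the cubic space group~\cite{liu}.

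The methods with polynomial cost use fewer symmetries. Qubit tapering removes one qubit for each independent $\mathbb{Z}_2$ Pauli symmetry~\cite{bgmt}, and it applies to the Boolean subgroups of point groups and space groups~\cite{setia,picozzi}. The closest result to ours is due to Carolan and Schaeffer~\cite{cs}. They encode $w$ fermions in $N$ modes with $\log_2\binom Nw+O(\log(N/w))$ qubits and polynomial circuits. At constant filling this is optimal up to $O(1)$ qubits for the particle number, which is the only symmetry they use. Qubits can also be traded for classical sampling~\cite{bss,langer}, with an overhead governed by the structure of the circuit.

In this work, we give a polynomial-cost reduction to at most $N_*+1$ qubits, workspace included, for joint sectors of charge, spin and spatial symmetry. To our knowledge, no such reduction was available for general space groups or non-abelian point groups. For a Heisenberg singlet on $N$ sites, the charge alone saves $\frac12\log_2N+O(1)$ qubits. Our method saves $\frac52\log_2N+O(1)$, which is within one qubit of the largest possible saving. The result is asymptotic, and our circuits are approximate and much longer than those of Ref.~\cite{cs}.

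We build on several known tools. Ranking strings of fixed weight goes back to enumerative coding~\cite{cover}, with reversible versions in Refs.~\cite{cleve,cs}. Random matrix universality~\cite{bvh} has been used to obtain classical subspace embeddings of nearly minimal dimension~\cite{cddr}, and random Pauli sums were compared with Gaussian matrices in Ref.~\cite{chen}. Arithmetic on off-diagonal blocks of a Hamiltonian was developed, using ancilla qubits, in Refs.~\cite{lloyd,kang}.

\section{\label{sec:main}Symmetry-Preserving VQD}

Given an $n$-qubit Hamiltonian $\widetilde H$, VQD searches for the $k$-th level by minimizing~\cite{higgott}
\begin{equation}
\label{eq:cost}
F(\theta_k)=\bra{\psi(\theta_k)}\widetilde H\ket{\psi(\theta_k)}+\sum_{i<k}\beta_i\,|\langle\psi(\theta_k)|\psi(\theta_i)\rangle|^2 .
\end{equation}
We want an $\widetilde H$ that can be measured efficiently and whose lowest levels are exactly those of the chosen sector.

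The original system has $N\ge2$ qubits. Fix a constant $r$ and divide the qubits into at most $r$ flavors, such as spin up and spin down. The charge sector $\mathcal H_q$ is spanned by the strings with a prescribed number of 1s in each flavor, and $\Pi_q$ is its projector. We call a unitary \emph{elementary} if it has the form
\begin{equation}
\label{eq:elementary}
U=\Delta\,\pi\,(u_1\otimes\cdots\otimes u_m).
\end{equation}
Here the $u_i$ act on disjoint groups of at most $r$ qubits, $\pi$ permutes the qubits, and $\Delta$ is a product of diagonal two-qubit gates. An operator on $\mathcal H_q$ has \emph{length} $L$ if it is given as
\begin{equation}
\label{eq:length}
\Pi_q\Big(\sum_{i=1}^Lc_iU_i\Big)\Pi_q,\qquad U_i\text{ elementary},\qquad\sum_i|c_i|\le L.
\end{equation}
Pauli strings are elementary, so the usual molecular and lattice Hamiltonians have polynomial length. So do the symmetry projectors, as we show in Secs.~\ref{sec:chem} and~\ref{sec:phys}.

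Let $P$ be an orthogonal projector on $\mathcal H_q$ of length $L$ and rank $D\ge1$. Choose $n\le N+1$ and $0<\epsilon<1$ with
\begin{equation}
\label{eq:slack}
D\le(1-\epsilon)2^n,\qquad\text{and put}\qquad\kappa=\frac{\dim\mathcal H_q}{D}.
\end{equation}
In Secs.~\ref{sec:main} and~\ref{sec:setup}, \emph{polynomial} means polynomial in $N$, $L$, $\kappa$, $1/\epsilon$ and, where an accuracy $\eta$ appears, $1/\eta$. The degree depends only on $r$. Circuits consist of arbitrary one- and two-qubit gates.

We call a Hermitian $n$-qubit operator $A$ \emph{accessible} if, for every $0<\eta\le1$, a classical computer can find in polynomial time $n$-qubit circuits $Q_i$ and polynomially bounded real numbers $a_i$ such that
\begin{equation}
\label{eq:accessible}
\Big\|A-a_0I-\sum_{i\ge1}a_i\,Q_i^\dagger Z_1Q_i\Big\|\le\eta .
\end{equation}
Each term is measured by running $Q_i$ and reading the first qubit.

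\begin{theorem}
\label{thm:main}
With probability at least $1-2^{-N}$, a random seed of polynomial length defines a map $V:\mathcal H_q\to(\mathbb C^2)^{\otimes n}$ with $V^\dagger V=P$ and the following properties. For every Hermitian $H$ of length $L$ there is an $n$-qubit Hamiltonian $\widetilde H$ such that:
\begin{enumerate}
\item[(i)] $\widetilde HV=V\,PHP$, and $\widetilde H\ge L+1>\|H\|$ on the orthogonal complement of the range of $V$.
\item[(ii)] $\widetilde H$ is accessible.
\item[(iii)] $e^{-it\widetilde H}$ can be implemented to accuracy $\eta$ at a cost that is polynomial, also in $|t|$.
\item[(iv)] For a basis string $x$ with $\tau=\|P\ket x\|>0$, the state $V\ket x/\tau$ can be prepared to accuracy $\eta$ at a cost that is polynomial, also in $1/\tau$.
\end{enumerate}
Costs include classical compilation. Every circuit acts on the $n$ qubits alone.
\end{theorem}

When $[H,P]=0$, property (i) says that the lowest $D$ levels of $\widetilde H$ are the levels of $H$ in the sector, with their multiplicities. If the first $k<D$ eigenstates have been found and $\beta_i>2L$, the minimum of eq.~\eqref{eq:cost} over all $n$-qubit states is therefore the next level of the sector. By (ii), the energy of any ansatz state can be estimated with polynomially many shots. The overlaps need no extra qubits either, since one can run one ansatz circuit followed by the inverse of the other~\cite{higgott}. As $V$ does not depend on $H$, other observables and symmetry-preserving ansatz generators are handled in the same encoding.

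No register with fewer than $N_*$ qubits can hold $D$ orthogonal states. The choice $n=N_*+1$, $\epsilon=\frac12$ is always allowed. The choice $n=N_*$ is efficient whenever $1-D/2^{N_*}$ is at least an inverse polynomial in $N$.

The construction has three steps:
\begin{enumerate}
\item[Step 1:] We cut $\mathcal H_q$ into polynomially many cells. They are so small that a block of $H$ or $P$ between two cells can be applied inside the register, although $\mathcal H_q$ itself may not fit.
\item[Step 2:] We superimpose the cells using random Pauli operators. The resulting map is well conditioned on the sector.
\item[Step 3:] We turn this map into an isometry and assemble $\widetilde H$. Two small subspaces, taken from the unused fraction $\epsilon$ of the register, replace the ancillas.
\end{enumerate}

\section{\label{sec:setup}Circuit Setup}

This section proves Theorem~\ref{thm:main}. If $2^n\le(N/\epsilon)^c$ for a constant $c$, then $\dim\mathcal H_q\le\kappa2^n$ is polynomial. In that case we diagonalize $P$, choose any $V$, and set $\widetilde H=VHV^\dagger+(L+1)(I-VV^\dagger)$. Pauli expansion and generic circuit synthesis~\cite{barenco} then give all the claims. We may therefore assume $2^n>(N/\epsilon)^c$ for a sufficiently large constant $c$.

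Split the register into $j=\lceil\log_2(4/\epsilon)\rceil$ address qubits and $b=n-j$ data qubits, and put $J=2^j<8/\epsilon$. The subspaces with addresses $0$ and $1$ are the two \emph{buffers}. The remaining addresses form the \emph{main region}, whose dimension $R$ satisfies
\begin{equation}
\label{eq:R}
R=(J-2)2^b\ge(1-\epsilon/2)2^n,\qquad 1-\sqrt{D/R}\ge\epsilon/4 .
\end{equation}

\subsection{Cutting the charge sector into cells}

Let $\ell=b-\lceil c_1\log_2N\rceil$, where the constant $c_1$ is fixed below. Start from the set of all basis strings of $\mathcal H_q$, and repeatedly split any set with more than $2^\ell$ strings according to its next bit. The nonempty sets that remain are the \emph{cells}. A cell consists of all strings of $\mathcal H_q$ with a given prefix, and we call the other bits \emph{free}. At most $2^{-\ell}\dim\mathcal H_q$ sets are split at each depth, so there are at most $1+2N^{c_1+1}J\kappa$ cells. They can be listed by evaluating binomial coefficients.

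For a cell $a$, let $E_a:\mathcal H_q\to(\mathbb C^2)^{\otimes b}$ send each string of $a$ to its lexicographic rank in $a$, counted from zero, and annihilate all other strings. Then
\begin{equation}
\label{eq:resolution}
\sum_aE_a^\dagger E_a=I_{\mathcal H_q}.
\end{equation}

We call an operator on the data qubits \emph{cheap} if we can write it, in polynomial time, as a linear combination of $b$-qubit circuits with polynomially bounded coefficients. Sums of polynomially many cheap operators are cheap, and so are products of a bounded number of them.

A circuit interrupted by polynomially many \emph{tests}, meaning projectors $\Pi_i$ on $O(\log N)$ qubits, is also cheap. Indeed,
\begin{equation}
\label{eq:tests}
\prod_{i=1}^k\Pi_iQ_i=\frac1{k+1}\sum_{\omega^{k+1}=1}\ \prod_{i=1}^k\big(\Pi_i+\omega(I-\Pi_i)\big)Q_i ,
\end{equation}
because the average removes the powers $\omega,\dots,\omega^k$. Each factor $\Pi_i+\omega(I-\Pi_i)$ is a unitary on $O(\log N)$ qubits, and so has a polynomial circuit without ancillas~\cite{barenco}. This identity is a Fourier form of the counter used in Ref.~\cite{lowwiebe}.

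\begin{lemma}
\label{lem:cells}
For every elementary $U$ and all cells $a,a'$, the operator $E_{a'}\Pi_qUE_a^\dagger$ is cheap.
\end{lemma}

\begin{proof}
We will consume the input string and produce the output string a few bits at a time, keeping both compressed.

\emph{Stacks.} A stack stores a word $z=z_1\cdots z_k$ whose positions, and hence flavors, are known at compile time. Counters hold the charges of $z$. A further $\lceil\log_2\mathcal N(z)\rceil$ qubits hold its rank among the $\mathcal N(z)$ words with these charges. If $\mathcal N_0$ of those words begin with 0, then
\begin{equation}
z_1=1\iff\operatorname{rank}(z)\ge\mathcal N_0,\qquad
\operatorname{rank}(z_2\cdots z_k)=\operatorname{rank}(z)-z_1\mathcal N_0 .
\end{equation}
To pop $z_1$ into a blank scratch qubit, we perform this comparison and subtraction controlled on each possible value of the counters, and then update the counters. Comparison with a constant and subtraction of a constant are polynomial sequences of multiply controlled NOT gates, which need no ancillas~\cite{barenco}. For each counter value they touch only the qubits occupied by the rank. Pushing a bit is the inverse operation.

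We use two stacks, whose ranks grow from opposite ends of one array of $\lceil\ell'\rceil+2$ qubits, where $\ell'=\ell+r\log_2(N+1)$. They work correctly as long as the ranks do not overlap. Counter values whose rank would exceed the array are skipped. We choose $c_1$ so that the array, the counters and $r+2$ scratch qubits fit into $b$ qubits.

Suppose one stack holds the free bits of a string in a cell and the other is empty. Since $\mathcal N(z)\mathcal N(z')\le\mathcal N(zz')$, bits can be moved between the stacks without overlap. We can thus bring any two bits into the scratch space, swap them or apply a diagonal gate, and reverse the moves. This lets us reorder the stored bits and apply $\Delta$.

\emph{Sizes.} Define a product distribution $p$ as follows. The prefix bits of $a$ take their prescribed values. Each free bit equals 1 with probability equal to the fraction of 1s among the free bits of its flavor, which is constant on $a$. All strings of $a$ have the same probability $2^{-\lambda}$. A binomial distribution with integer mean is largest at its mean, so $p(a)\ge(N+1)^{-r}$ and hence $\lambda\le\ell'$. Words on the same free positions with equal charges are equally likely, which gives
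\begin{equation}
\label{eq:size}
\log_2\mathcal N(z)\le-\log_2p(z).
\end{equation}
Define $p'$ and $\lambda'\le\ell'$ in the same way for the strings $y$ with $\pi y\in a'$, pulling back the fixed positions and flavors through $\pi$.

\emph{Order of the gates.} Applying $u_1,\dots,u_m$ in this order could overflow the array. We choose a cyclic shift, as in the cycle lemma~\cite{cycle}. For $x\in a$ and $\pi y\in a'$, let $x_i,y_i$ be the restrictions to the qubits of $u_i$, and put
\begin{equation}
h_k=\sum_{i\le k}\log_2\frac{p(x_i)}{p'(y_i)},\qquad 0\le k\le m .
\end{equation}
Thus $h_0=0$ and $h_m=\lambda'-\lambda$. For each $t\in\{0,\dots,m\}$ we build a circuit with tests that keeps exactly the pairs $(x,y)$ for which $t$ is the first maximizer of $h$.

The circuit sets the counters, reorders the input stack, and treats the groups in the order $t+1,\dots,m,1,\dots,t$. For group $i$, it pops the free input bits, writes the fixed input bits, and applies $u_i$. It then tests and resets the fixed output bits, and pushes the free output bits onto the second stack. Define the \emph{load} as
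\[
-\log_2p(\text{input not yet treated})-\log_2p'(\text{output produced so far}).
\]
After group $k$, the load equals
\begin{equation}
\lambda+h_k-h_t\quad(k>t),\qquad\qquad\lambda'+h_k-h_t\quad(0\le k\le t),
\end{equation}
where $k=0$ denotes the moment when exactly the groups $t+1,\dots,m$ have been treated. Hence $t$ is the first maximizer if and only if the load is at most $\lambda$ for all $k>t$ and is less than $\lambda'$ for all $0\le k<t$.

We impose these conditions as tests. At the last group we also test that the output charges are those of $a'$, in which case the load is $\lambda'$. Each test is made before the corresponding push and depends only on the counters and scratch qubits. On every surviving branch the load is at most $\ell'$, so by eq.~\eqref{eq:size} the ranks never overlap. Finally, the circuit moves the output to the first stack, reorders it according to $\pi$, applies $\Delta$, and clears the counters, whose values are now known.

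Each pair $(x,y)$ survives for exactly one $t$, with amplitude $\prod_i\bra{y_i}u_i\ket{x_i}$ times the phase from $\Delta$. The sum over $t$ therefore agrees with $E_{a'}\Pi_qUE_a^\dagger$ on the range of $E_a$. That range is spanned by the integers below $|a|$, and its projector is a sum of at most $b$ products of one-qubit projectors. We apply this projector first and use eq.~\eqref{eq:tests}.
\end{proof}

Set $\Lambda=L+1$ and $K=P(H-\Lambda)P\le0$. Inserting eq.~\eqref{eq:resolution} between the factors of $K$, we conclude that all blocks $E_{a'}PE_a^\dagger$ and $E_{a'}KE_a^\dagger$ are cheap.

\subsection{Random embedding of the sector}

The seed consists of independent uniform elements $W_{\mu ai}$ of the $b$-qubit Pauli group, including the phases $\pm1,\pm i$. It defines a map from $\mathcal H_q$ to the main region,
\begin{equation}
\label{eq:T}
T=\frac1{\sqrt{s(J-2)}}\sum_{\mu=2}^{J-1}\sum_a\sum_{i=1}^s\ket\mu\otimes W_{\mu ai}E_aP .
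\end{equation}

\begin{lemma}
\label{lem:embed}
Let $\gamma=\epsilon/16$ and $s=\lceil c_2N^4/\epsilon^6\rceil$, with $c_2$ a sufficiently large constant. With probability at least $1-2^{-N}$, all $D$ singular values of $T$ on the range of $P$ lie in $[\gamma,3]$.
\end{lemma}

\begin{proof}
We use the following result of Brailovskaya and van Handel~\cite[Theorem 2.6]{bvh}. Let $A=A_0+\sum_iA_i$ be a $d\times d$ Hermitian matrix, where $A_0$ is deterministic and the $A_i$ are independent, Hermitian and centered, with $\|A_i\|\le\varrho$. Let $A_G$ be the Gaussian Hermitian matrix with the same mean and covariance. Put
\[
\sigma^2=\|\mathbb E(A-A_0)^2\|,\qquad
\sigma_*^2=\sup_{\|v\|=\|v'\|=1}\mathbb E|\langle v,(A-A_0)v'\rangle|^2 .
\]
For every $t\ge0$, except with probability $de^{-t}$, the Hausdorff distance between the spectra of $A$ and $A_G$ is at most a universal constant times
\begin{equation}
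\label{eq:bvh}
\sigma_*t^{1/2}+\varrho^{1/3}\sigma^{2/3}t^{2/3}+\varrho t .
\end{equation}

Write $T$ as an $R\times D$ matrix in an orthonormal basis of the sector. The Pauli average $\mathbb E\,WBW^\dagger=2^{-b}\operatorname{tr}(B)I$, eq.~\eqref{eq:resolution} and the random phases give
\begin{equation}
\mathbb E\,T_{uv}\overline{T_{u'v'}}=\delta_{uu'}\delta_{vv'}/R,\qquad\mathbb E\,T_{uv}T_{u'v'}=0 .
\end{equation}
These are the covariances of a matrix $T_G$ with independent complex Gaussian entries of variance $1/R$.

We first bound $T_G$, following Ref.~\cite{silverstein}. The singular values of $\sqrt R\,T_G$ are distributed as those of a $D\times D$ bidiagonal matrix with diagonal $\xi_R,\dots,\xi_{R-D+1}$ and off-diagonal $\xi'_{D-1},\dots,\xi'_1$. Here $\xi_k$ and $\xi'_k$ are norms of vectors of $k$ standard complex Gaussians~\cite{de}. By Gaussian concentration and a union bound, every such entry is within $O(\sqrt N)$ of $\sqrt k$, except with probability $2^{-N-1}$. Replacing the entries by $\sqrt k$ thus changes the matrix by $O(\sqrt N)$ in norm. The new matrix has norm at most $2\sqrt R$. Its symmetric part is diagonally dominant, with margin in row $k$ at least
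\[
\sqrt{R-k+1}-\sqrt{D-k+1}\ge\sqrt R-\sqrt D\ge4\gamma\sqrt R ,
\]
so its smallest singular value is at least $4\gamma\sqrt R$. Since $R$ exceeds a large multiple of $N/\epsilon^2$, the singular values of $T_G$ lie in $[2\gamma,2+2\gamma]$.

Now apply eq.~\eqref{eq:bvh} with $t=2N+3$ to
\begin{equation}
A=\begin{pmatrix}\gamma I_R&T\\T^\dagger&-\gamma I_D\end{pmatrix}.
\end{equation}
We have $d\le2^{N+2}$, $\sigma=1$, $\sigma_*\le2/\sqrt R$ and $\varrho\le s^{-1/2}$. The two spectra are therefore within $\gamma/2$ of each other, except with probability $2^{-N-1}$. The negative eigenvalues of $A$ are $-\sqrt{\gamma^2+\zeta^2}$, where $\zeta$ runs over the $D$ singular values of $T$. All other eigenvalues are at least $\gamma$. The same holds for $A_G$ and $T_G$, so every $\zeta$ satisfies
\[
(\sqrt5-\tfrac12)\gamma\le\sqrt{\gamma^2+\zeta^2}\le2+\tfrac72\gamma .
\]
This implies $\gamma\le\zeta\le3$.
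\end{proof}

Fix a seed for which the lemma holds, and define
\begin{equation}
\label{eq:V}
\Gamma=TT^\dagger,\qquad f(x)=\max(|x|,\gamma^2)^{-1/2},\qquad V=f(\Gamma)\,T .
\end{equation}
The singular value decomposition of $T$ shows that $V^\dagger V=P$.

\subsection{Assembling the reduced Hamiltonian}

Accessible operators have polynomially bounded norm. They are closed under real linear combinations with polynomially many, polynomially bounded coefficients, and under conjugation by polynomial circuits. For accessible $A,B$ we also have three rules.
\begin{enumerate}
\item[(a)] $e^{-itA}$ has an $\eta$-accurate circuit of polynomial size, also in $|t|$. To obtain it, use eq.~\eqref{eq:accessible} with accuracy $\eta/(2+2|t|)$. Then apply the first-order product formula, with $O(1+t^2(\sum_i|a_i|)^2/\eta)$ steps.
\item[(b)] $e^{itA}Be^{-itA}$ is accessible for polynomially bounded $t$. We conjugate the expansion of $B$ by the circuit from (a).
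\item[(c)] $i[A,B]$ is accessible. This follows from (b) and
\[
\big\|t^{-1}(e^{itA}Be^{-itA}-B)-i[A,B]\big\|\le2t\|A\|^2\|B\|,
\]
with $t>0$ a sufficiently small inverse polynomial.
\end{enumerate}
We nest these rules only a bounded number of times, so all costs stay polynomial.

For $\nu\in\{0,1\}$, let $F_{\nu a}=\ket\nu\otimes E_a$ place the cell $a$ in buffer $\nu$. For a map $Y$ from $\mathcal H_q$ to the main region, define the coupling
\begin{equation}
C_{\nu a}(Y)=YF_{\nu a}^\dagger+F_{\nu a}Y^\dagger .
\end{equation}
Since $F_{\nu a}^\dagger Y=0$, two couplings multiply as
\[
C_{\nu a}(Y)C_{\nu a}(Y')=YE_a^\dagger E_aY'^\dagger+F_{\nu a}Y^\dagger Y'F_{\nu a}^\dagger .
\]
Together with eq.~\eqref{eq:resolution}, this gives, for any Hermitian $B$ on $\mathcal H_q$,
\begin{equation}
\label{eq:comm}
\frac i2\sum_a\big[C_{\nu a}(Y),C_{\nu a}(iYB)\big]
=YBY^\dagger-\frac12\sum_aF_{\nu a}\{Y^\dagger Y,B\}F_{\nu a}^\dagger .
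\end{equation}
The last sum acts only inside buffer $\nu$.

\emph{Couplings to $T$.} Let $\mu\ne\nu$ be addresses and $Q$ a polynomial circuit on the data qubits. The operator $\ketbra{\mu}{\nu}+\ketbra{\nu}{\mu}$ is a real combination of at most $J^2$ non-identity Pauli strings, each Clifford-conjugate to $Z_1$. Choose an address bit on which $\mu$ and $\nu$ differ, and conjugate by $Q$ controlled on that bit having its value in $\mu$. This shows that
\[
\ketbra{\mu}{\nu}\otimes Q+\ketbra{\nu}{\mu}\otimes Q^\dagger
\]
is accessible. Complex phases can be absorbed into $Q$, so the same holds with any cheap operator in place of $Q$. By Lemma~\ref{lem:cells} and eq.~\eqref{eq:T}, $C_{\nu a}(Y)$ is accessible for $Y=T$, $iT$ and $iTK$.

\emph{Couplings to $V$.} Equation~\eqref{eq:comm} with $\nu=0$, $Y=T$ and $B=I$ shows that
\begin{equation}
\Gamma'=\Gamma-\sum_aF_{0a}T^\dagger TF_{0a}^\dagger
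\end{equation}
is accessible. It acts as $\Gamma$ on the main region and vanishes on buffer 1. Therefore
\begin{equation}
\label{eq:onesided}
e^{it\Gamma'}C_{1a}(Y)e^{-it\Gamma'}=C_{1a}(e^{it\Gamma}Y).
\end{equation}
The spectrum of $\Gamma$ lies in $[0,9]\subset[-3\pi,3\pi]$. Extend $f$ periodically from the latter interval. It is even, bounded by $1/\gamma$, and Lipschitz with constant at most $\gamma^{-3}$. Its Fej\'er mean $\sum_{|k|\le k_0}f_ke^{ikx/3}$ thus has real coefficients with $|f_k|\le1/\gamma$, and uniform error $O(\gamma^{-3}k_0^{-1}\log k_0)$. A polynomial $k_0$ gives any inverse-polynomial accuracy. Summing eq.~\eqref{eq:onesided} at $t=k/3$ with weights $f_k$, for $Y=T$ and $Y=iTK$, shows that $C_{1a}(V)$ and $C_{1a}(iVK)$ are accessible.

\emph{The Hamiltonian.} Apply eq.~\eqref{eq:comm} with $\nu=1$, $Y=V$ and $B=K$. Since $\{V^\dagger V,K\}=2K$, the operator
\begin{equation}
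\label{eq:Htilde}
\widetilde H=\Lambda I+VKV^\dagger-\sum_aF_{1a}KF_{1a}^\dagger
\end{equation}
is accessible. This proves (ii), and rule (a) gives (iii). We have $\widetilde HV=\Lambda V+VK=V\,PHP$. On the complement of the range of $V$, the second term vanishes and the third is nonnegative, because $K\le0$. This proves (i).

\emph{The initial state.} Let $a$ be the cell containing $x$. Then $\ket e=F_{1a}\ket x$ is a known computational basis state, and $\Omega=I-2\ketbra{e}{e}$ has an $O(n^2)$ circuit without ancillas~\cite{barenco}. Hence
\begin{equation}
\tfrac12\big(C_{1a}(V)-\Omega\,C_{1a}(V)\,\Omega\big)=V\ketbra{x}{e}+\ketbra{e}{x}V^\dagger
\end{equation}
is accessible. Evolution under this operator for time $\pi/(2\tau)$ takes $\ket e$ to $-iV\ket x/\tau$. The number $\tau^2=\bra xP\ket x$ is computed classically from eqs.~\eqref{eq:elementary} and~\eqref{eq:length}. This proves (iv) and completes the proof of Theorem~\ref{thm:main}.\qed

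\section{\label{sec:chem}Application to Quantum Chemistry}

To apply the theorem, we must show that $L$ and $\kappa$ are polynomial in the system size.

\subsection{Spin and point-group projectors}

Consider $M$ spatial orbitals, mapped to $N=2M$ qubits by the Jordan--Wigner transformation. We take $\mathcal H_q$ to have $w_\uparrow$ and $w_\downarrow$ electrons of the two spins, where $w_\uparrow-w_\downarrow=2S\ge0$. As is customary~\cite{seki}, we write the projectors as sums of symmetry operations.

By the orthogonality of the Wigner functions $d^{S'}_{SS}(\theta)$, the projector onto total spin $S$ is $\Pi_q\phi(S_y)\Pi_q$, where
\begin{equation}
\phi(y)=\frac{2S+1}2\int_0^\pi\sin\theta\,\cos^{2S}(\theta/2)\,e^{-i\theta y}\,d\theta .
\end{equation}
The eigenvalues of $2S_y$ are integers in $[-N,N]$. A discrete Fourier transform therefore expresses $\phi(S_y)$ through $2N+1$ global spin rotations, with coefficients of modulus at most $2S+1$. Each rotation is a product of gates on single spatial orbitals.

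Let $G$ be a finite point group of the molecule. We use symmetrically orthogonalized atomic orbitals of bounded angular momentum, with the spin orbitals of each shell numbered consecutively. An element $g$ acts by an $M\times M$ unitary $O_g$ that rotates within shells and permutes them. Its many-body action $U_g$ is elementary. The rotations give the $u_i$, and the fermionic sign is one controlled-$Z$ gate for each pair of modes whose order is reversed. For a unitary irreducible representation $\rho$ of dimension $d_\rho$, the projector
\begin{equation}
\label{eq:projector}
P=\Pi_q\,\frac{d_\rho}{|G|}\sum_{g\in G}\overline{\rho_{11}(g)}\;U_g\,\phi(S_y)\,\Pi_q
\end{equation}
keeps one state from each multiplet of type $(S,\rho)$. Its length is polynomial in $N$ and $|G|$. In particular, VQD does not have to find the degenerate partners of a level one by one.

\subsection{Dimension of the sector}

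The states of spin $S$ in $\mathcal H_q$ form the kernel of $S_+$, which maps $\mathcal H_q$ onto the sector $(w_\uparrow+1,w_\downarrow-1)$. The character $\chi(g)$ of this kernel is the difference of the traces of $U_g$ on the two sectors. Its dimension is
\begin{equation}
\label{eq:D0}
D_0=\frac{(M+1)(2S+1)}{(w_\uparrow+1)(M-w_\downarrow+1)}\dim\mathcal H_q\ge\frac{\dim\mathcal H_q}{M+1},
\end{equation}
and $D=|G|^{-1}\sum_g\overline{\operatorname{tr}\rho(g)}\,\chi(g)$.

Suppose that $|G|\le M^c$ for a constant $c$, and that on both sectors the normalized trace of every $U_g$ with $g\ne1$ has modulus at most $M^{-c-4}$. Then $|\chi(g)|\le2M^{-c-4}(M+1)D_0$, and so
\begin{equation}
\label{eq:D}
D=\frac{d_\rho D_0}{|G|}\big(1+O(M^{-3})\big),\qquad\kappa=O(M|G|).
\end{equation}

The normalized trace is a product over the flavors of factors with modulus at most 1, so it is enough to bound one factor. For $w$ fermions of one flavor, the trace is the coefficient $e_w(O_g)$ of $z^w$ in $\det(I+zO_g)$. Let $0<w<M$, $p=w/M$ and $|z|=p/(1-p)$. If $zO_g$ has eigenvalues $|z|e^{i\theta_k}$, then
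\[
\big|1+|z|e^{i\theta_k}\big|^2=(1+|z|)^2\big[1-2p(1-p)(1-\cos\theta_k)\big],\qquad\sum_k\cos\theta_k\le|\operatorname{tr}O_g| .
\]
We also have $(1+|z|)^M|z|^{-w}\le(M+1)\binom Mw$. With $\bar w=\min(w,M-w)$, Cauchy's estimate now gives
\begin{equation}
\label{eq:trace}
\frac{|e_w(O_g)|}{\binom Mw}\le(M+1)\exp\Big[-\frac{\bar w}2\Big(1-\frac{|\operatorname{tr}O_g|}M\Big)\Big].
\end{equation}
Under the following conditions, this is smaller than every inverse power of $M$ on both sectors.

\begin{corollary}
Fix $c,\alpha>0$. Suppose that $|G|\le M^c$, that $|\operatorname{tr}O_g|\le(1-\alpha)M$ for all $g\ne1$, and that $\bar w_\uparrow\ge\log^2M$. Then, for Hamiltonians of polynomial length, Theorem~\ref{thm:main} applies to every nonempty sector $(S,\rho)$ with $L$ and $\kappa$ polynomial in $M$.
\end{corollary}

The corollary makes no distinction between neutral molecules and ions. It uses the whole point group, including rotations of order three or five that Boolean tapering cannot use.

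\section{\label{sec:phys}Application to Quantum Physics}

\subsection{Lattice models with space-group symmetry}

Let $G$ be a group of permutations of $M$ lattice sites. Assume that $|G|\le M^c$ and that every $g\ne1$ fixes at most $M^{1-\alpha}$ sites, for constants $c$ and $0<\alpha\le\frac12$. This holds for large periodic cubic lattices with equal sides in any fixed dimension $\delta$. Their space groups have order $O(M)$, and a nontrivial element fixes at most $2M^{1-1/\delta}$ sites.

\begin{corollary}
\label{cor:lattice}
Consider spin-$\frac12$ moments, spinless fermions or electrons on such a lattice, with a Hamiltonian of polynomial length. Choose any charges and any irreducible representation $\rho$ of $G$. For spins or electrons, one may also fix any total spin $S$, represented by its states with $S_z=S$. If the sector is nonempty, Theorem~\ref{thm:main} applies with $L$ and $\kappa$ polynomial in $M$.
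\end{corollary}

\begin{proof}
The projector is again eq.~\eqref{eq:projector}. If the total spin is not fixed, we omit $\phi(S_y)$ and put $D_0=\dim\mathcal H_q$. For spins with $S=M/2-w$, the raising operator maps weight $w$ onto weight $w-1$, and $D_0=\binom Mw-\binom M{w-1}\ge\binom Mw/(M+1)$. It remains to bound the normalized trace of $g\ne1$ for one flavor, with $M$ large.

For $\bar w\ge\log^2M$ we use eq.~\eqref{eq:trace}. That bound also holds for spins. Their generating function is $\prod(1+z^k)$ over the cycle lengths $k$ of $g$. This equals $\det(I+zO'_g)$, where $O'_g$ is the permutation matrix with one sign changed in each even cycle, and $\operatorname{tr}O'_g=\operatorname{tr}O_g$.

For $\bar w<\log^2M$, the modulus of the trace is at most the number of $\bar w$-subsets fixed by $g$. Such a subset consists of some number $k$ of fixed sites and at most $(\bar w-k)/2$ longer cycles. There are therefore at most
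\[
\sum_{k=0}^{\bar w}M^{(1-\alpha)k}M^{(\bar w-k)/2}\le(\bar w+1)M^{(1-\alpha)\bar w}
\]
of them. Since $\binom Mw\ge(M/\bar w)^{\bar w}$, the normalized trace is at most $M^{-\alpha\bar w/2}$ in modulus.

Hence there is a constant $w_0$ such that the bound $M^{-c-4}$ holds whenever $\bar w\ge w_0$. If some flavor has $\bar w>w_0$, this covers both sectors entering $\chi$, and eq.~\eqref{eq:D} follows. Otherwise $\kappa\le\dim\mathcal H_q\le M^{2w_0}$.
\end{proof}

Table~\ref{tab:counts} lists the register sizes that follow from eq.~\eqref{eq:D} and Stirling's formula.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c}
\hline\hline
Model & Further quantum numbers & Charges only~\cite{cs} & This work\\
\hline
Staggered Dirac ring & momentum & $N-\frac12\log_2N$ & $N-\frac32\log_2N$\\
Heisenberg & $S=0$, space group & $N-\frac12\log_2N$ & $N-\frac52\log_2N$\\
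Hubbard & $S=0$, space group & $N-\log_2N$ & $N-3\log_2N$\\
\hline\hline
\end{tabular}
\caption{Number of qubits at half filling and polynomial cost, up to additive constants. For the Hubbard model, the charge encoding is applied to each spin separately. The registers in the last column have at most $N_*+1$ qubits.}
\label{tab:counts}
\end{table}

\subsection{Charge and parity in (1+1)d QED}

We return to the neutral, reflection-even sector considered in Ref.~\cite{cpvqd}, with $N$ even. Its projector is $\Pi_q(I+\pi)\Pi_q/2$, where $\pi$ reverses the chain. For the open Schwinger chain with staggered mass, the corresponding conserved operation at zero charge is $\pi X^{\otimes N}$. It preserves the hopping and mass terms and exchanges the electric fields on links $k$ and $N-k$. The N\'eel state is even under this operation, so property (iv) prepares it with $\tau=1$.

Both operations are elementary, and each fixes at most $2^{N/2}$ strings. In either case,
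\begin{equation}
D_N=\frac12\binom N{N/2}+O(2^{N/2}),\qquad\kappa=2+o(1).
\end{equation}

The extra qubit is rarely needed for these sectors. Put $v_N=D_N/2^N$, so that $v_{N+2}/v_N=1-\Theta(1/N)$. The choice $n=N_*$, $\epsilon=N^{-2}$ violates eq.~\eqref{eq:slack} only if
\begin{equation}
(1-N^{-2})\,2^{-k}<v_N\le2^{-k}
\end{equation}
for some integer $k$. For large $N$, the relative decrease of $v_N$ in one step exceeds the relative width of this window. Each $k$ therefore accounts for at most one large $N$, and $k=O(\log N)$. Thus exactly $N_*$ qubits suffice, at polynomial cost, for all but $O(\log N_{\max})$ even sizes $N\le N_{\max}$. By eq.~\eqref{eq:D}, the same argument applies to the Dirac ring and to the Heisenberg ring at fixed $d_\rho$.

\section{Conclusion and Discussion}

We have replaced the exponentially large projected matrix of CPVQD by a reduced Hamiltonian that can be compiled, measured and exponentiated at polynomial cost. The reduction covers charge, total spin and spatial symmetry together, and it preserves the spectrum of the sector exactly. It uses no ancillas and at most one qubit more than the dimension of the sector requires.

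The polynomials have high degree, mainly because product formulas are nested, and the circuits are not intended for present hardware. We report no numerical experiments. The theorem concerns the representation and evaluation of the VQD cost function, and it does not guarantee that a given ansatz or optimizer reaches the minimum. It remains open whether the cost can be made polylogarithmic in $1/\eta$, and whether the extra qubit can be avoided for general sectors when $D$ equals a power of two or lies extremely close below one.

\end{document}
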